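\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\Lam}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\co}{co}
\renewcommand{\phi}{\varphi}

\title{Optimal bounds on the yield stress of planar polycrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the optimal upper bound on the yield stress of an isotropic, rigid perfectly plastic polycrystal in antiplane shear. It is the radius of the disc that has the same area as the yield set of the crystal. For the crystal of Kohn and Little, whose two slip systems have strengths $1$ and $M$, this gives $2\sqrt{M/\pi}$ and closes the gap between the construction and the bound of Goldsztein. For $M\ge5$ we also determine all limits of effective yield sets of this crystal, isotropic or not, except those whose circumradius is within $3/M$ of the largest possible value. In plane strain the answer is different. The optimal yield stress is asymptotic to $2^{1/4}\sqrt M$, is governed by the Grothendieck constant of order two, and is out of reach of laminates.
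\end{abstract}

\tableofcontents

\section{Introduction}

A ductile crystal deforms by slip on finitely many systems, and remains rigid as long as the stress lies inside a convex set, its yield set. A polycrystal is an aggregate of differently oriented grains of one crystal. Its yield set depends on the shapes and orientations of the grains, because a grain that is weak under a given load can pass stress to its neighbours. The effect is most pronounced for \emph{deficient} crystals, in which the easy slip systems cannot produce every isochoric strain and the other systems are much harder to activate.

The classical estimates disregard the arrangement of the grains. Uniform stress gives the inner bound named after Sachs, and uniform strain rate gives the outer bound of Taylor, Bishop and Hill \cite{BH}. To find out how accurate these are, Kohn and Little \cite{KL} studied a model in antiplane shear with two orthogonal slip systems, whose yield set is the rectangle
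\[
K_M:=[-M,M]\times[-1,1],\qquad M\ge1 .
\]
The Taylor bound on the yield stress of an isotropic aggregate is of order $M$. They showed by the translation method that the yield stress is at most of order $\sqrt M$. Their estimate was refined by Nesi, Smyshlyaev and Willis \cite{NSW}. Goldsztein \cite{Go} then used a continuum of loads to obtain the bound $4\sqrt M/\pi$, and constructed polycrystals whose yield set contains a square of half-side $\sqrt M-O(1)$. This fixed the exponent and left the constant between $1$ and $4/\pi\approx1.273$, where, as far as we know, it has remained. Three-dimensional analogues, related to dielectric breakdown \cite{GNP}, were treated by Garroni and Kohn \cite{GK}. For linear planar polycrystals, by contrast, the isotropic effective conductivity is given exactly by the formula of Dykhne \cite{Dy}.

In this paper we solve the antiplane problem for every centrally symmetric crystal. For $K_M$ the constant is $2/\sqrt\pi\approx1.128$, whatever the value of $M$. We then consider the same crystal in plane strain and find the optimal constant as $M\to\infty$, which is $2^{1/4}\approx1.189$.

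The antiplane bound is a version for measurable coefficients of an inequality of Burago and Ivanov for Finsler tori \cite{BI}. We prove it with their argument on the cyclic order of gradients, in the form given by Ivanov \cite{Iv}. Its optimality rests on the observation that lamination moves the parallel chords of a yield set, as Steiner symmetrisation does. In plane strain, the bound is the Clauser--Horne--Shimony--Holt inequality \cite{CHSH}, and a theorem of Krivine \cite{Kr} identifies the stresses that an optimal polycrystal should carry. The main task is to arrange those stresses into fields in equilibrium.

The rest of the introduction presents the effective yield set and the notation. Section~\ref{sec:model} describes the two models and Section~\ref{sec:results} states the results. Proofs occupy Section~\ref{sec:proofs}, and are followed by a discussion. A topological gluing lemma is proved in the Appendix.

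\subsection{The effective yield set}

Let $K\subset\R^2$ be the yield set of the crystal. A \emph{texture} is a measurable map $R$ from the torus $\T=\R^2/\Z^2$ to $SO(2)$. The polycrystal sustains a load if the load is the average of an equilibrated stress that respects the local yield condition. Its yield set is therefore
\begin{equation}\label{eq:eff}
K^R:=\bigl\{\av s:\ s\text{ admissible},\ s(x)\in R(x)K\text{ for a.e. }x\in\T\bigr\},
\end{equation}
where $\av\cdot$ is the mean over $\T$. Admissibility expresses equilibrium and is defined in Section~\ref{sec:model}.

\subsection{Notation and preliminaries}

For $p,q\in\R^2$ we set $p^\perp=(-p_2,p_1)$ and $p\wedge q=p^\perp\cdot q$. The closed unit disc is $B$, area is $|\cdot|$, and $\co$ is the convex hull. A \emph{body} is a compact convex subset of $\R^2$ with non-empty interior which is symmetric about the origin; $K$ is always a body. Bodies converge in the Hausdorff distance. The support function of a body $L$ is $h_L$. Its minimum and maximum on the unit circle are the inradius $r_-(L)$ and the circumradius $r_+(L)$. For standard facts of convex geometry we refer to \cite{Sch}.

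We often treat $m$ loads at once, and write $\mathbf p=(p_1,\dots,p_m)\in(\R^2)^m$ for a tuple of vectors. A tuple is \emph{collinear} if it has the form $c\otimes\nu:=(c_1\nu,\dots,c_m\nu)$ with $c\in\R^m$ and $\nu\in\R^2$.

\section{Modelling the problem}\label{sec:model}

\subsection{Antiplane shear and plane strain}

In antiplane shear the stress has components $\sigma_{13},\sigma_{23}$, with $\partial_1\sigma_{13}+\partial_2\sigma_{23}=0$. We describe it by $s=(\sigma_{13},\sigma_{23})^\perp$, which is curl-free, and set
\[
\D\phi:=\nabla\phi,\qquad k:=1 .
\]

In plane strain the stress is a symmetric, divergence-free, square integrable $2\times2$ matrix field. Slip is insensitive to pressure, so the yield condition constrains only the deviator $s=(\frac12(\sigma_{11}-\sigma_{22}),\sigma_{12})$. Turning the crystal by an angle turns $K$ by twice that angle, and $K_M$ describes two slip systems at $45^\circ$. Introducing an Airy potential, we set
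\[
\D\phi:=\bigl(\tfrac12(\partial_{22}\phi-\partial_{11}\phi),\,-\partial_{12}\phi\bigr),\qquad k:=2 .
\]

\subsection{Admissible fields}

In either model, $s\in L^\infty(\T;\R^2)$ is \emph{admissible} if $s=p+\D\phi$ with $p\in\R^2$ and $\phi\in H^k(\T)$. For a unit vector $n=(\cos\alpha,\sin\alpha)$ we have
\[
\D\bigl(f(n\cdot x)\bigr)=f^{(k)}(n\cdot x)\,\nu(n),
\]
where $\nu(n)=n$ in antiplane shear and $\nu(n)=-\frac12(\cos2\alpha,\sin2\alpha)$ in plane strain. In both cases $\nu$ has constant non-zero length and takes every direction.

A bounded field is admissible exactly when its Fourier coefficient at each $z\in\Z^2\setminus\{0\}$ is a complex multiple of $\nu(z/|z|)$. Hence admissibility is preserved by weak-$*$ limits, and Parseval's identity gives
\begin{equation}\label{eq:null}
\av{s\wedge s'}=\av s\wedge\av{s'}\qquad\text{for admissible }s,s' .
\end{equation}
It also follows that $K^R$ is a body, with $r_-(K)B\subset K^R\subset r_+(K)B$.

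\section{The optimal bounds}\label{sec:results}

\subsection{Statement of the problem and main results}

We denote by $G(K)$ the closure of the family of all the sets $K^R$, that is, the $G$-closure of the crystal. Its isotropic elements are discs. We look for
\[
r^*(K):=\sup_R\ r_-(K^R),
\]
the largest stress that a polycrystal can sustain in all directions.

\begin{result}[antiplane shear, cf.\ Theorem~\ref{thm:anti}]
For every body $K$,
\[
r^*(K)=\sqrt{|K|/\pi},
\]
and the discs in $G(K)$ are those with radius in $[r_-(K),r^*(K)]$. If $M\ge5$, a body $L\subset\sqrt{M^2-4}\,B$ belongs to $G(K_M)$ if and only if $B\subset L$ and $|L|\le4M$.
\end{result}

Every element of $G(K_M)$ satisfies
\begin{equation}\label{eq:three}
B\subset L\subset\sqrt{M^2+1}\,B,\qquad |L|\le4M .
\end{equation}
Conversely, if $M\ge5$ and $L$ satisfies \eqref{eq:three}, then $L\cap\sqrt{M^2-4}\,B$ belongs to $G(K_M)$ and is within distance $3/M$ of $L$. Up to this error, \eqref{eq:three} describes the whole $G$-closure.

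\begin{result}[plane strain, cf.\ Theorem~\ref{thm:plane}]
For all $M\ge1$ we have $r^*(K_M)\le2^{1/4}\sqrt M$. There are textures $R_M$ such that
\[
M^{-1/2}K_M^{R_M}\to2^{1/4}B\qquad\text{as }M\to\infty .
\]
\end{result}

The lamination formula \eqref{eq:lam} below is the same in the two models, and it never increases area. No hierarchical laminate of $K_M$ can therefore exceed $2\sqrt{M/\pi}$. Laminates are optimal in antiplane shear, and for large $M$ they are not optimal in plane strain.

\section{Proof of the theorems}\label{sec:proofs}

\subsection{Laminates and textures}

This subsection applies to both models. A thin weak layer can determine the strength of a polycrystal, so the transition layers of a laminate cannot be neglected. We fill them by convex integration, following the scheme for open sets in \cite{MS}.

Fix $m$. Let $O^0\subset(\R^2)^m$ consist of the tuples whose entries all lie in the interior of one rotated copy of $K$. Let $O^{i+1}$ be the union of the segments $[\mathbf p,\mathbf q]$ with $\mathbf p,\mathbf q\in O^i$ and $\mathbf q-\mathbf p$ collinear. These sets are open, increase with $i$, and lie in $(r_+(K)B)^m$.

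\begin{lemma}[Construction of textures]\label{lem:texture}
Let $\mathbf s$ be a tuple of admissible fields. Assume that, on an open set of full measure, $\mathbf s$ is continuous with values in some $O^i$. Then there is a texture $R$ such that $\av{s_j}\in K^R$ for all $j$.

Suppose in addition that $Z_l$ are finitely many disjoint open sets with negligible boundary, and that on $Z_l$ all the $s_j$ take values in a fixed rotated copy $R_lK$. Then one can take $R=R_l$ on $Z_l$.
\end{lemma}

\begin{proof}
Let $\mathbf s$ be continuous on an open set $U$, with values in $O^{i+1}$. We show how to change it in $U$, preserving admissibility and means, so that it becomes continuous with values in $O^i$ on an open subset of $U$ of full measure.

Given $x_0\in U$, write $\mathbf s(x_0)=(1-\theta)\mathbf p+\theta\mathbf q$ with $0<\theta<1$, $\mathbf p,\mathbf q\in O^i$ and $\mathbf q-\mathbf p=c\otimes\nu(n)$; we allow $c=0$. Choose $\delta$ such that the $\delta$-balls about $\mathbf p$ and $\mathbf q$ lie in $O^i$. The $\delta$-neighbourhood of $[\mathbf p,\mathbf q]$ then lies in $O^{i+1}$. Let $\Delta\subset U$ be any small disc centred at $x_0$ on which $|\mathbf s-\mathbf s(x_0)|<\delta/2$.

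Take a cut-off function $\chi\in C_c^\infty(\Delta;[0,1])$ equal to $1$ on a concentric disc of area $\frac9{10}|\Delta|$. Take a smooth periodic $f$ with $-\theta\le f^{(k)}\le1-\theta$, such that the two extreme values are attained on intervals filling $\frac9{10}$ of the period. The tuple
\[
\mathbf w:=c\otimes\D\bigl(N^{-k}\chi(x)f(Nn\cdot x)\bigr)
=\chi(x)f^{(k)}(Nn\cdot x)(\mathbf q-\mathbf p)+O(1/N)
\]
is admissible and has zero mean. For large $N$, the sum $\mathbf s+\mathbf w$ has values in $O^{i+1}$ on $\Delta$. It has values in $O^i$ on an open set $\Delta'\subset\Delta$ with $|\Delta'|\ge|\Delta|/2$ and $|\partial\Delta'|=0$.

By Vitali's theorem, finitely many disjoint discs of this kind cover half of the measure of $U$. We perturb $\mathbf s$ in each, remove the closures of the sets $\Delta'$ from $U$, and repeat. Each round multiplies the remaining measure by at most $3/4$. The tuples so obtained are uniformly bounded and no longer change on a set once it has been removed. Their limit has the required properties.

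To prove the lemma, remove the closures of the $Z_l$ from the continuity set and apply this procedure $i$ times. Outside the $Z_l$ the new tuple has values in $O^0$ almost everywhere. There, let $R(x)$ be the first term of a fixed dense sequence in $SO(2)$ for which $R(x)K$ contains all its entries.
\end{proof}

Let $\Lam(K)$ be the class of bodies $L$ such that every finite tuple of interior points of $L$ belongs to some $O^i$. This class does not depend on the model.

\begin{lemma}[Lamination]\label{lem:lam}
The class $\Lam(K)$ contains $K$, is invariant under rotations, and its members lie in $r_+(K)B$. A body that is contained in a member, or is a limit of members, is a member. If $L_0,L_1\in\Lam(K)$, $\theta\in[0,1]$ and $\nu\ne0$, then $\Lam(K)$ contains the laminate
\begin{equation}\label{eq:lam}
\bigl\{(1-\theta)p+\theta q:\ p\in L_0,\ q\in L_1,\ q-p\in\R\nu\bigr\}.
\end{equation}
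\end{lemma}

\begin{proof}
The first assertions follow from the definition. For limits, note that finitely many interior points of a body are interior to all nearby bodies. The set \eqref{eq:lam} is compact, convex and symmetric, and contains $L_0\cap L_1$. A tuple of its interior points has the form $(1-\theta)\kappa\mathbf p+\theta\kappa\mathbf q$, where $0<\kappa<1$, the entries of $\mathbf p$ lie in $L_0$, those of $\mathbf q$ lie in $L_1$, and $\mathbf q-\mathbf p$ is collinear. Both $\kappa\mathbf p$ and $\kappa\mathbf q$ belong to some $O^i$, so the tuple belongs to $O^{i+1}$.
\end{proof}

A line parallel to $\nu$ meets the set \eqref{eq:lam} exactly when it meets both $L_0$ and $L_1$, and the length of the chord is then the weighted mean of the two chord lengths. The area of \eqref{eq:lam} is thus at most $(1-\theta)|L_0|+\theta|L_1|$, with equality when $h_{L_0}(\nu^\perp)=h_{L_1}(\nu^\perp)$.

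\subsection{The antiplane model}

\begin{theorem}\label{thm:anti}
In antiplane shear, the following holds for every body $K$.
\begin{enumerate}
\item[i)] $|K^R|\le|K|$ for every texture $R$.
\item[ii)] $rB\in G(K)$ if and only if $r_-(K)\le r\le\sqrt{|K|/\pi}$. In particular $r^*(K)=\sqrt{|K|/\pi}$.
\item[iii)] Let $M\ge5$ and let $L\subset\sqrt{M^2-4}\,B$ be a body. Then $L\in G(K_M)$ if and only if $B\subset L$ and $|L|\le4M$.
\end{enumerate}
\end{theorem}

We first prove the bound, adapting \cite{BI,Iv} to measurable textures and to yield sets with corners and flat sides.

\begin{lemma}[Upper bound]\label{lem:area}
$|K^R|\le|K|$ for every texture $R$.
\end{lemma}

\begin{proof}
Let $\mathcal U_\e$ be the set of Lipschitz functions $f$ on $B$ with $\nabla f(x)\in R(x/\e)K$ almost everywhere. It is equi-Lipschitz, and stable under maxima, minima, addition of constants and uniform limits. Let $q_1,\dots,q_m$ be equally spaced points of $\partial B$ in anticlockwise order. Among the elements of $\mathcal U_\e$ that vanish at $q_j$ there is a largest one, which we call $f_j^\e$. Put $h:=h_{K^R}$.

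\paragraph{Step 1. $f_j^\e\to h(\cdot-q_j)$ uniformly as $\e\to0$.}
Let $f$ be the uniform limit of a subsequence. If $p\in K^R$ is the mean of a field $p+\nabla\phi$ as in \eqref{eq:eff}, then
\[
p\cdot(x-q_j)+\e\phi(x/\e)-\e\phi(q_j/\e)\le f_j^\e(x).
\]
Hence $f\ge h(\cdot-q_j)$.

For the reverse inequality, take a closed square $S$ in the interior of $B$. Let $g_\e(y)$ be the average of $\nabla f_j^\e(\e z+\e y)$ over all $z\in\Z^2$ with $\e z\in S$. On any bounded set and for small $\e$, the field $g_\e$ is a gradient, satisfies $g_\e(y)\in R(y)K$, and changes by $O(\e)$ under a unit lattice translation. A weak-$*$ limit of $g_\e$ is therefore admissible with values in $R(y)K$, and its mean is the average of $\nabla f$ over $S$. Since $S$ is arbitrary, $\nabla f\in K^R$ almost everywhere, which gives $f\le h(\cdot-q_j)$.

\paragraph{Step 2. The gradients are cyclically ordered.}
Fix $\e$ and an interior point $x$ at which all the $f_j^\e$ are differentiable, with gradients $g_j$. We claim that
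\begin{equation}\label{eq:cyclic}
(g_j-g_i)\wedge(g_l-g_i)\ge0\qquad\text{for }i<j<l .
\end{equation}
We may assume that the three gradients form a non-degenerate triangle. For $a,b$ ranging in $\{i,j,l\}$, set $v_a:=f_a^\e-f_a^\e(x)$ and
\[
V_a:=\bigl\{y\in B:\ v_a(y)<\min_{b\ne a}v_b(y)\bigr\}.
\]
These three sets are disjoint and relatively open in $B$.

Every component $W$ of $V_a$ contains $q_a$. Otherwise, replacing $v_a$ by $\min_{b\ne a}v_b$ on $W$ would give a larger element of $\mathcal U_\e$ with the same value at $q_a$, since the two functions agree on the relative boundary of $W$.

Choose a unit vector $e_a$ with $g_a\cdot e_a<g_b\cdot e_a$ for both $b\ne a$. Then $x+te_a\in V_a$ for small $t>0$. There is thus a simple polygonal arc that leaves $x$ in the direction $e_a$, stays in $V_a$, and first meets $\partial B$ at $q_a$. The three arcs have only $x$ in common. By the Jordan curve theorem $e_i,e_j,e_l$ have the same cyclic order as $q_i,q_j,q_l$. Since $-e_a$ is an outer normal of the triangle at $g_a$, the triangle is positively oriented, and \eqref{eq:cyclic} follows.

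\paragraph{Step 3. Comparison of areas.}
Put $w_j:=g_j-g_1$ and, with $g_{m+1}=g_1$,
\[
A(g_1,\dots,g_m):=\frac12\sum_{j=1}^m g_j\wedge g_{j+1}=\frac12\sum_{j=2}^{m-1}w_j\wedge w_{j+1}.
\]
By \eqref{eq:cyclic} we have $w_j\wedge w_l\ge0$ for $j\le l$, so $A$ is the sum of the areas of the triangles $\co\{0,w_j,w_{j+1}\}$. Their interiors are disjoint: a point $w$ interior to the $j$th and to the $l$th, with $j<l$, would satisfy both $w\wedge w_l\ge0$ and $w\wedge w_l<0$. Consequently $A\le|\co\{g_1,\dots,g_m\}|\le|K|$ for almost every $x$.

Integrate over $B$ and let $\e\to0$. Step 1 and the weak continuity of Jacobians give
\[
\int_BA\bigl(\nabla h(x-q_1),\dots,\nabla h(x-q_m)\bigr)\,dx\le\pi|K| .
\]
For almost every $x$, the points $\nabla h(x-q_j)$ lie on $\partial K^R$ and have outer normals $x-q_j$, which make one anticlockwise turn. The integrand is therefore the area of their convex hull, and tends to $|K^R|$ as $m\to\infty$. Fatou's lemma completes the proof.
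\end{proof}

We turn to attainability. Lemma~\ref{lem:texture} gives polycrystals that are at least as strong as prescribed. We limit their strength by inserting thin weak layers, a device familiar from the optimality of the Sachs bound \cite{GNP,GK}.

\begin{lemma}[Attainability]\label{lem:attain}
If $L\in\Lam(K)$ and $r_-(K)B\subset L$, then $L\in G(K)$.
\end{lemma}

\begin{proof}
Write $r_\pm=r_\pm(K)$ and fix $\e\in(0,1)$. Choose a tuple $\mathbf p$ of interior points of $L$ whose convex hull contains $(1-\e)L$. Choose finitely many pairwise non-parallel unit vectors $e_l$ of rational slope such that
\[
\{p:\ |p\cdot e_l|\le h_L(e_l)\text{ for all }l\}\subset(1+\e)L .
\]
As $r_-\le h_L(e_l)\le r_+$, there is a rotation $R_l$ with $h_{R_lK}(e_l)=h_L(e_l)$. Each line $p_j+\R e_l^\perp$ meets the interior of $R_lK$. Hence there is $c^l\in\R^m$ such that all entries of $\mathbf q^l:=\mathbf p+c^l\otimes e_l^\perp$ are interior to $R_lK$. For some $i$, the open set $O^i$ contains all the segments $[\mathbf p,\mathbf q^l]$.

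Let $\Gamma_l$ be a closed geodesic of $\T$ with direction $e_l$. Near it, use coordinates $t$ along $e_l$ and $y$ along $e_l^\perp$. These geodesics cross at finitely many points. Take $\chi_l\in C^\infty(\Gamma_l;[0,1])$ vanishing near the crossings and equal to $1$ on finitely many open arcs, which cover at least a fraction $1-\e$ of $\Gamma_l$. For small $\eta$, take $\zeta\in C_c^\infty(-\eta,\eta)$ with
\[
\zeta'=1\text{ on }(-\eta^2,\eta^2),\qquad -C\eta\le\zeta'\le1,\qquad|\zeta|\le C\eta^2,
\]
where $C$ is independent of $\eta$. The functions $\phi_l:=\chi_l(t)\zeta(y)$ have disjoint supports. The smooth admissible tuple $\mathbf p+\sum_lc^l\otimes\nabla\phi_l$ stays within $O(\eta)$ of the segments $[\mathbf p,\mathbf q^l]$, so it has values in $O^i$. It equals $\mathbf q^l$ on the part $Z_l$ of the band $\{|y|<\eta^2\}$ that lies over the chosen arcs. Lemma~\ref{lem:texture} gives a texture with $(1-\e)L\subset K^R$ and $R=R_l$ on $Z_l$.

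Now let $s$ be any field as in \eqref{eq:eff}. Its component $s\cdot e_l$ has average $\av s\cdot e_l$ over the band around $\Gamma_l$. Therefore $|\av s\cdot e_l|\le h_L(e_l)+\e r_+$, and
\[
(1-\e)L\subset K^R\subset(1+\e)(1+\e r_+/r_-)L .\qedhere
\]
\end{proof}

It remains to find enough members of $\Lam(K)$.

\begin{lemma}[The disc]\label{lem:disc}
The disc of area $|K|$ belongs to $\Lam(K)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lam} and Blaschke's selection theorem, the members of $\Lam(K)$ of area $|K|$ form a non-empty compact family. Let $L$ be one of least perimeter, and let $Q$ be any rotation. The function $h_L-h_{QL}$ has zero mean on the unit circle, so it vanishes at some $e$.

Let $L'$ be the laminate \eqref{eq:lam} of $L$ and $QL$ with $\theta=1/2$ and $\nu=e^\perp$. Then $L'\in\Lam(K)$ and $|L'|=|K|$. Moreover $L'$ is contained in $\frac12(L+QL)$, which has the same perimeter as $L$. Perimeter is strictly monotone on convex bodies, so minimality forces $L'=\frac12(L+QL)$. Thus equality holds in the Brunn--Minkowski inequality, and $QL$ is a translate of $L$. Both are symmetric, hence $QL=L$. As $Q$ is arbitrary, $L$ is a disc.
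\end{proof}

The next lemma uses the sliding of vertices, a classical device for convex polygons \cite{Ma,RS}. Its first part is a form of the two-well computation of Ball and James \cite{BJ}.

\begin{lemma}[The rectangular crystal]\label{lem:rect}
Let $L$ be a body.
\begin{enumerate}
\item[a)] If $L$ is a parallelogram of area $4M$ contained in $\sqrt{M^2+1}\,B$, then $L\in\Lam(K_M)$.
\item[b)] If $M\ge5$, $L\subset\sqrt{M^2-4}\,B$ and $|L|\le4M$, then $L\in\Lam(K_M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be compact, convex and symmetric, and let $v\in[v_0,v_1]$. If $\co(C\cup\{\pm v_0\})$ and $\co(C\cup\{\pm v_1\})$ belong to $\Lam(K_M)$, then a laminate of them in the direction $v_1-v_0$ contains $C$ and $\pm v$. So $\co(C\cup\{\pm v\})$ belongs to $\Lam(K_M)$ whenever it is a body. We use this repeatedly.

\smallskip
a) Let $L=\co\{\pm a,\pm b\}$. Slide $a$ parallel to $b$, in both directions, until it reaches the circle of radius $\sqrt{M^2+1}$. The area does not change, so we may assume that $a$ lies on this circle. Do the same with $b$. The resulting parallelograms are rectangles with the area and the diagonal of $K_M$, hence rotated copies of it.

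\smallskip
b) By approximation from inside we may assume that $L$ is a polygon. A square inscribed in $\sqrt{M^2-4}\,B$ has area greater than $4M$. Taking the convex hull of $L$ and a suitable contraction of this square, we may also assume $|L|=4M$. Let $P$ be a point of $L$ of largest norm $\rho$. Then $4M/\pi\le\rho^2\le M^2-4$, and
\begin{equation}\label{eq:rho}
\rho^2+4M^2/\rho^2\le M^2+1 .
\end{equation}
Indeed, the left-hand side is convex in $\rho^2$, and the inequality holds at both endpoints because $\pi+4/\pi<5\le M$ and $M^2\ge20$.

Let $S:=\{p:|p\cdot P|\le\rho^2\}$. We show that every symmetric convex polygon $\Pi$ with $P\in\Pi\subset S$ and $|\Pi|=4M$ belongs to $\Lam(K_M)$; this includes $L$. We argue by induction on the number of vertices of $\Pi$ in the interior of $S$.

If there are none, $\Pi$ is a parallelogram. One side passes through $P$, is orthogonal to $P$, and has length $2M/\rho$. By \eqref{eq:rho}, part a) applies.

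Otherwise, let $v$ be a vertex interior to $S$, with neighbours $a$ and $b$. Let $C$ be the convex hull of the vertices other than $\pm v$. It contains $P$, because $P\in\partial S$. Put
\[
v_t:=v+t(b-a),\qquad\Pi_t:=\co(C\cup\{\pm v_t\}),\qquad T:=\{t:\ v_t\in S,\ |\Pi_t|=4M\}.
\]
The set $T$ is closed and contains $0$. It is bounded, since $|P\cdot v_t|\le\rho^2$ and $2|P\wedge v_t|\le4M$ on $T$. The set $C$ and the two triangles $\pm\co\{a,v_t,b\}$ do not overlap and have total area $4M$. For $t\in T$ their union is therefore $\Pi_t$.

If $t\in T$, $v_t$ is interior to $S$, and both $a$ and $b$ are vertices of $\Pi_t$, then this union stays convex and inside $S$ for nearby $t$. Hence at $t=\min T$ and at $t=\max T$ one of two things happens. Either $v_t\in\partial S$, or $v_t$ is interior to $S$ and one of $a,b$ lies in the relative interior of a side ending at $v_t$. In the second case the vertex that has been lost is interior to $S$. In both cases $\Pi_t$ has fewer vertices interior to $S$ than $\Pi$. By induction the two extreme polygons belong to $\Lam(K_M)$, and so does $\Pi$.
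\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Item i) is Lemma~\ref{lem:area}. By continuity, every member of $G(K)$ has area at most $|K|$ and contains $r_-(K)B$. This proves necessity in ii) and iii). Sufficiency follows from Lemmas~\ref{lem:lam} and \ref{lem:attain}, together with Lemma~\ref{lem:disc} for ii) and Lemma~\ref{lem:rect} for iii).
\end{proof}

\begin{remark}
Some restriction on the circumradius is needed in iii). Suppose that $L\in G(K_M)$ contains a point $P$ of norm $\sqrt{M^2+1}$. Fields bounded by $|P|$ whose means tend to $P$ converge to $P$ in $L^2$. Along approximating textures, $R(x)K_M$ is thus close, outside a small set, to one of the two rotated rectangles with a vertex at $P$. So $L$ lies in the convex hull of these two rectangles, which has a corner at $P$. This excludes the ellipse with semi-axes $\sqrt{M^2+1}$ and $1$, although it satisfies \eqref{eq:three}.
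\end{remark}

\subsection{The plane strain model}

The proof of Lemma~\ref{lem:area} takes maxima of potentials, which is not possible for Airy functions. We show that, as $M\to\infty$, the only obstruction left is \eqref{eq:null}.

Put $E:=\R^m$, and identify a tuple $\mathbf p$ with the pair $(a,b)\in E\times E$ such that $p_j=(a_j,b_j)$. The antisymmetric matrix $(p_j\wedge p_l)_{j,l}=(a_jb_l-a_lb_j)_{j,l}$ is the exterior product $a\wedge b\in\Lambda^2E$. We consider the following condition on a body $L$:
\begin{equation}\tag{C}\label{eq:C}
(p_j\wedge p_l)_{j,l}\in\co\bigl\{a\wedge b:\ a,b\in[-1,1]^m\bigr\}
\qquad\text{for all $m$ and all }p_1,\dots,p_m\in L .
\end{equation}

\begin{theorem}\label{thm:plane}
In plane strain, the following holds.
\begin{enumerate}
\item[i)] For every $M\ge1$ and every texture $R$, the body $M^{-1/2}K_M^R$ satisfies \eqref{eq:C}. Moreover $r^*(K_M)\le2^{1/4}\sqrt M$.
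\item[ii)] If $L$ satisfies \eqref{eq:C} and $0<\kappa<1$, then for all sufficiently large $M$ there is a texture $R$ with $\kappa\sqrt M\,L\subset K_M^R$.
\item[iii)] There are textures $R_M$ such that $M^{-1/2}K_M^{R_M}\to2^{1/4}B$ as $M\to\infty$.
\end{enumerate}
\end{theorem}

\begin{lemma}[Upper bound]\label{lem:chsh}
Each body $M^{-1/2}K_M^R$ satisfies \eqref{eq:C}. If $L$ satisfies \eqref{eq:C}, then
\begin{equation}\label{eq:radii}
r_-(L)^2\bigl(r_-(L)^2+r_+(L)^2\bigr)\le4 .
\end{equation}
The disc $2^{1/4}B$ satisfies \eqref{eq:C}.
\end{lemma}

\begin{proof}
Fields as in \eqref{eq:eff} can be written $s_j=R\,(Ma_j,b_j)$, with functions $|a_j|,|b_j|\le1$. By \eqref{eq:null}, $\av{s_j}\wedge\av{s_l}=M\av{a_jb_l-a_lb_j}$. This is the first assertion.

For points $p_j=(a_j,b_j)$ of the square $[-1,1]^2$ we have, as in \cite{CHSH},
\[
(p_1-p_2)\wedge p_3+(p_1+p_2)\wedge p_4\le|a_1-a_2|+|a_1+a_2|+|b_1-b_2|+|b_1+b_2|\le4 .
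\]
The left-hand side is linear in the matrix $(p_j\wedge p_l)$. By \eqref{eq:C}, it is at most $4$ for points of $L$ as well. Take $p_1\in L$ of norm $r_+(L)$. Take $p_2,p_3,p_4$ of norm $r_-(L)$, in the directions of $p_1^\perp$, $(p_1-p_2)^\perp$ and $(p_1+p_2)^\perp$. This gives \eqref{eq:radii}.

Krivine \cite{Kr} proved that the real Grothendieck constant of order two equals $\sqrt2$. By duality, this implies that for all $u_1,\dots,u_m,v_1,\dots,v_m\in B$,
\[
(u_j\cdot v_l)_{j,l}\in\sqrt2\,\co\bigl\{(a_jb_l)_{j,l}:\ a,b\in[-1,1]^m\bigr\}.
\]
Apply this with $u_j=v_j^\perp$ and subtract the transposed matrix. We find that $(\sqrt2\,v_j\wedge v_l)_{j,l}$ lies in the convex hull in \eqref{eq:C}, which is the last assertion.
\end{proof}

The converse rests on the next proposition. It allows collinear tuples of arbitrary size, because for large $M$ a grain can carry such a tuple along its strong direction.

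\begin{proposition}[Construction of the stress fields]\label{prop:fields}
Let $a_i,b_i\in E$, $0\le i\le N$, satisfy
\begin{equation}\label{eq:decomp}
a_0\wedge b_0=\sum_{i=1}^N\theta_i\,a_i\wedge b_i,\qquad\theta_i>0,\qquad\sum_{i=1}^N\theta_i<1 .
\end{equation}
Then there is a tuple $\mathbf s$ of admissible fields with mean $(a_0,b_0)$, continuous on an open set of full measure, whose value at each point of this set is either collinear or one of $(a_1,b_1),\dots,(a_N,b_N)$.
\end{proposition}

We shall place the values $(a_i,b_i)$ on parallelograms of area $\theta_i$ and join them by thin beams. Across a beam the $E$-valued Airy potential jumps by an affine map, which encodes the force and the moment transmitted. We first set up the bookkeeping of these jumps.

A \emph{potential} is an $E$-valued map of class $W^{2,\infty}$ whose second derivatives are continuous on an open set of full measure. It is \emph{collinear} on a set if the tuple $\D\phi$ is collinear almost everywhere on it. This holds in particular when, at almost every point, the Hessians of all the components are diagonal in a common orthonormal frame.

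A \emph{letter} is an affine map of the form $x\mapsto\ell(x)\lambda$, with $\ell$ a real affine function and $\lambda\in E$. Let $\F$ be the group with one generator $\gamma(\ell\lambda)$ for each letter, subject only to $\gamma(0)=1$ and $\gamma(-\ell\lambda)=\gamma(\ell\lambda)^{-1}$. It is a free group. We omit zero letters from words and write $[u,v]=uvu^{-1}v^{-1}$. A word
\[
w=\gamma(\ell_1\lambda_1)\cdots\gamma(\ell_n\lambda_n)
\]
is \emph{closed} if its letters sum to zero.

A \emph{cell} is a closed parallelogram $D$. A potential $\phi$ defined near $\partial D$ \emph{reads} the closed word $w$ if there are disjoint closed segments $\Gamma_1,\dots,\Gamma_n\subset\partial D$, called gates, and affine maps $A_0,\dots,A_n=A_0$ such that:
\begin{itemize}
\item the gates avoid the corners and are in anticlockwise order, and $A_i-A_{i-1}=\ell_i\lambda_i$;
\item $\phi=A_i$ near the closed arc of $\partial D$ between $\Gamma_i$ and the next gate;
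\item $\phi-A_i$ takes values in $\R\lambda_i$ near $\Gamma_i$.
\end{itemize}
For the empty word this means that $\phi$ is affine near $\partial D$. Every closed word is read by some potential defined near $\partial D$, as one sees by using a scalar cut-off function at each gate. The following lemma is proved in the Appendix.

\begin{lemma}[Gluing]\label{lem:glue}
Let $D_1,\dots,D_N$ be disjoint cells in the interior of a cell $D_0$. Let $\phi_0$ be a potential defined near $\partial D_0$ and, for $i\ge1$, let $\phi_i$ be a potential defined near $D_i$. Suppose that $\phi_i$ reads the closed word $w_i$ on $\partial D_i$, and that in $\F$
\[
w_0=u_1w_1u_1^{-1}\cdots u_Nw_Nu_N^{-1}\qquad\text{for some }u_1,\dots,u_N\in\F .
\]
Then there is a potential defined near $D_0$ which equals $\phi_0$ near $\partial D_0$, differs from $\phi_i$ by an affine map on $D_i$ for $i\ge1$, and is collinear on the rest of $D_0$.
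\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
Call a closed word \emph{null} if every non-empty open set contains a cell on which some collinear potential reads it. By Lemma~\ref{lem:glue}, a word that equals a product of conjugates of null words in $\F$ is null.

Set $X(\lambda):=\gamma(x_1\lambda)$ and $Y(\lambda):=\gamma(x_2\lambda)$. Let $\N$ be the normal subgroup of $\F$ generated by the words
\begin{align}
&\gamma(\ell\lambda)\,\gamma(\ell'\lambda)\,\gamma(-(\ell+\ell')\lambda),\label{eq:R1}\\
&[\gamma(\ell\lambda),\gamma(\ell'\mu)]&&\text{with }\nabla\ell\cdot\nabla\ell'=0,\label{eq:R2}\\
&[Y(\lambda_1)Y(\lambda_2)Y(\lambda_3)^2Y(\lambda_2)Y(\lambda_1),\,Y(\mu)]&&\text{with }\lambda_1+\lambda_2+\lambda_3=0.\label{eq:R3}
\end{align}
Let $\N_0$ be the normal subgroup generated by the first two families. Steps 1 and 2 show that every word representing an element of $\N$ is null. Step 3 computes commutators in $\F/\N$, and Step 4 assembles the field.

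\paragraph{Step 1. Joints and crossings.}
The word \eqref{eq:R1} is read on any cell by $\psi\lambda$, where $\psi$ is a smooth scalar function equal to $0$, $\ell$ and $\ell+\ell'$ near three successive boundary arcs. This potential is collinear.

For \eqref{eq:R2}, choose positively oriented orthonormal coordinates $(t,y)$, with any prescribed origin, in which $\ell=\ell(t)$ and $\ell'=\ell'(y)$. Let $\chi$ be a smooth function that rises from $0$ to $1$ in a short interval about $0$. The potential
\[
\chi(t)\ell(t)\lambda+\chi(y)\ell'(y)\mu
\]
reads \eqref{eq:R2} on a small coordinate square. It is collinear because all its Hessians are diagonal in these coordinates.

Both families are closed under inversion, so all words representing elements of $\N_0$ are null. Note that the constant letters are central in $\F/\N_0$, by \eqref{eq:R2}.

\paragraph{Step 2. Ending a bundle of beams.}
Let $\lambda_1+\lambda_2+\lambda_3=0$, and let $W$ be the first entry of the commutator \eqref{eq:R3}. Fix any cell $D_0$, an interior point $c$, and small numbers $r_1>r_2>r_3>0$. Let $\rho_j$ be a smooth function that agrees with $\min\{t-r_j,0\}$ outside a very short interval about $r_j$. Let $d(x)$ be the distance from $x$ to the horizontal half-line that extends to the left of $c$, and put
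\[
\phi:=\sum_{j=1}^3\rho_j(d)\,\lambda_j .
\]
Near the half-line $\phi$ is constant, because $\sum\lambda_j=0$. Away from it $d$ is locally $C^{1,1}$. Thus $\phi$ is a potential. It depends only on $x_2$ where $x_1<c_1$, and it is radial about $c$ where $x_1>c_1$. Hence it is collinear.

Consider the coordinate square with centre $c$ and half-side $2r_1$. The potential vanishes near its top, right and bottom sides. With $y=x_2-c_2$, going down the left side we meet the letters
\[
(y-r_1)\lambda_1,\quad(y-r_2)\lambda_2,\quad(y-r_3)\lambda_3,\quad(y+r_3)\lambda_3,\quad(y+r_2)\lambda_2,\quad(y+r_1)\lambda_1 .
\]
Let $W'$ be the word that they form. Reflecting $\phi$ in a nearby vertical line, we obtain a collinear potential that reads $(W')^{-1}$ on a second square, disjoint from the first. If $r_1$ is small, both squares are interior to $D_0$.

In $\F/\N_0$, the words $W$ and $W'$ differ by a product of constant letters, which is central. Therefore
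\[
[W,Y(\mu)]=W'\cdot Y(\mu)(W')^{-1}Y(\mu)^{-1}\cdot w\qquad\text{for some }w\in\N_0 .
\]
By Step 1, $w$ is read by a collinear potential on a third small cell in $D_0$. Lemma~\ref{lem:glue} gives a collinear potential on $D_0$ that reads $[W,Y(\mu)]$. The inverse word is a product of conjugates of $w^{-1}$, $W'$ and $(W')^{-1}$, and is treated in the same way. Since $D_0$ is arbitrary, every word representing an element of $\N$ is null.

\paragraph{Step 3. Commutators depend only on exterior products.}
We compute in $\F/\N$. By \eqref{eq:R1},
\[
\gamma\bigl((c_0+c_1x_1+c_2x_2)\lambda\bigr)=\gamma(c_0\lambda)\,X(c_1\lambda)\,Y(c_2\lambda).
\]
By \eqref{eq:R2}, the first factor is central and every $X(\lambda)$ commutes with every $Y(\mu)$. Define
\[
\beta(\lambda,\mu):=[Y(\lambda),Y(\mu)] .
\]
We transfer this commutator to the other factor, as is done in the study of higher Heisenberg groups \cite{Al,OS}. For $c\in\R$, the functions $x_1+cx_2$ and $-cx_1+x_2$ have orthogonal gradients. So $X(\lambda)Y(c\lambda)$ commutes with $X(-c\mu)Y(\mu)$, that is,
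\begin{equation}\label{eq:transfer}
\beta(c\lambda,\mu)=[X(\lambda),X(-c\mu)]^{-1}.
\end{equation}
With $c=1$, this shows that $\beta(\lambda,\mu)$ is both a word in the $Y$'s and a word in the $X$'s. It therefore commutes with both families, and is central. Comparing \eqref{eq:transfer} with the same identity for $c=1$ and the pair $(\lambda,c\mu)$, we also get $\beta(c\lambda,\mu)=\beta(\lambda,c\mu)$.

Since these commutators are central, $u\mapsto[u,Y(\mu)]$ is a homomorphism on the subgroup generated by the $Y$'s. As $Y(\lambda)^2=Y(2\lambda)$, the relation \eqref{eq:R3} becomes
\[
\beta(2\lambda_1,\mu)\,\beta(2\lambda_2,\mu)\,\beta(2\lambda_3,\mu)=1\qquad\text{whenever }\lambda_1+\lambda_2+\lambda_3=0 .
\]
Together with $\beta(-\lambda,\mu)=\beta(\lambda,\mu)^{-1}$, this says that $\beta$ is additive in its first argument. It is additive in the second because $\beta(\mu,\lambda)=\beta(\lambda,\mu)^{-1}$, and clearly $\beta(\lambda,\lambda)=1$. By the universal property of the tensor product over $\R$, there is a group homomorphism $\bar\beta$ from $\Lambda^2E$ to the centre of $\F/\N$ such that
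\begin{equation}\label{eq:beta}
[Y(\lambda),Y(\mu)]=\bar\beta(\lambda\wedge\mu).
\end{equation}

\paragraph{Step 4. The periodic field.}
Use the coordinates $z=x_1-x_2$ and $y=x_2$, which preserve area and orientation. The cell $D_0:=\{0\le z\le1,\ 0\le y\le1\}$ is a fundamental domain of $\T$. For a bounded interval $I$, let $F_I$ be the function that vanishes to the left of $I$ and has $F_I''=1_I$. To the right of $I$ it is affine with slope $|I|$.

For intervals $I,J$ and vectors $a,b\in E$, consider
\begin{equation}\label{eq:block}
\phi:=F_I(z)\,b+2F_J(y)\,a,\qquad\text{for which}\qquad\D\phi=\bigl(1_J(y)\,a,\ 1_I(z)\,b\bigr).
\end{equation}
The tuple $\D\phi$ equals $(a,b)$ on $I\times J$ and is collinear elsewhere. On any coordinate cell containing the closure of $I\times J$ in its interior, $\phi$ reads a commutator of two letters. By Step 3, the class of this word in $\F/\N$ is
\begin{equation}\label{eq:class}
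\bigl[X(|I|b)\,Y(-|I|b),\ Y(2|J|a)\bigr]=\bar\beta\bigl(2|I||J|\,a\wedge b\bigr).
\end{equation}

Let $\phi_0$ be \eqref{eq:block} with $I=J=(\frac13,\frac23)$ and $(a,b)=(3a_0,3b_0)$. The periodic extension of $\D\phi_0$ from $D_0$ is admissible and has mean $(a_0,b_0)$. The word $w_0$ read on $\partial D_0$ has class $\bar\beta(2a_0\wedge b_0)$.

Since $\sum\theta_i<1$, we can choose intervals with $|I_i||J_i|=\theta_i$ such that slightly larger coordinate cells $D_i\supset I_i\times J_i$ are disjoint and interior to $D_0$. Let $\phi_i$ be \eqref{eq:block} with the data $I_i,J_i,a_i,b_i$. It reads a word $w_i$ of class $\bar\beta(2\theta_i\,a_i\wedge b_i)$. By \eqref{eq:decomp},
\[
w_0=w_1\cdots w_N\,w\qquad\text{for some }w\in\N .
\]
The word $w$ is null, so a collinear potential reads it on one more small cell, interior to $D_0$ and disjoint from the others. Let $\phi$ be given by Lemma~\ref{lem:glue}. As $\phi-\phi_0$ vanishes near $\partial D_0$, the periodic extension $\mathbf s$ of $\D\phi$ is admissible with mean $(a_0,b_0)$. It equals $(a_i,b_i)$ on $I_i\times J_i$ and is collinear elsewhere.
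\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Item i) follows from Lemma~\ref{lem:chsh}, since \eqref{eq:radii} implies $r_-(L)^4\le2$.

For ii), put $\tau:=\kappa^{1/3}$ and choose a tuple $\mathbf p$ in $L$ whose convex hull contains $\tau L$. By \eqref{eq:C}, the pair $(a_0,b_0):=\tau\mathbf p$ has a decomposition \eqref{eq:decomp} with $a_i,b_i\in[-1,1]^m$ for $i\ge1$ and $\sum\theta_i=\tau^2$. Let $\mathbf s$ be given by Proposition~\ref{prop:fields}. Its entries are bounded by a constant $C$ that does not depend on $M$.

Let $M>\max\{1,C^2\}$ and consider $\tau\sqrt M\,\mathbf s$. Where this tuple is collinear, its entries have norm less than $M$. It then belongs to $O^0$, as we see by aligning the long axis of $K_M$ with them. Its other values are finitely many tuples of interior points of the square $[-\sqrt M,\sqrt M]^2$. This square has area $4M$ and circumradius $\sqrt{2M}\le\sqrt{M^2+1}$, so it belongs to $\Lam(K_M)$ by Lemma~\ref{lem:rect}~a). All values therefore lie in a single $O^i$. Lemma~\ref{lem:texture} gives a texture with $\tau^2\sqrt M\,p_j\in K_M^R$ for all $j$. By convexity, $\kappa\sqrt M\,L\subset K_M^R$.

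For iii), apply ii) to $L=2^{1/4}B$, which satisfies \eqref{eq:C} by Lemma~\ref{lem:chsh}. Letting $\kappa\to1$ slowly as $M\to\infty$, we obtain textures for which the inradius of $M^{-1/2}K_M^{R_M}$ tends to $2^{1/4}$. By \eqref{eq:radii}, the circumradius has the same limit.
\end{proof}

\section{Discussion}

In antiplane shear, the best isotropic strength depends on the crystal only through the area of its yield set. Area thus plays the role that the determinant of the conductivity plays in Dykhne's formula. There is one difference: the linear formula holds for every isotropic texture, whereas thin weak layers can lower a yield stress all the way to the Sachs value.

The two models have the same laminates and the same null Lagrangian \eqref{eq:null}, but different optimal constants. The reason lies in the way load paths cross. Two crossing channels of antiplane stress produce non-parallel stress vectors, which the yield set must contain. In plane strain two orthogonal bars have parallel deviators, and a deficient crystal carries both along its strong direction. This makes it possible to build the networks of Proposition~\ref{prop:fields}, which recall those that high contrast allows in linear elasticity \cite{CS}.

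Lamination also gives the scaling law in the three-dimensional gradient model of \cite{GK}. With the same definitions, every symmetric convex body $K\subset\R^3$ of volume $|K|$ satisfies
\[
\frac{3}{4\pi}|K|\le r^*(K)^3\le\frac34|K| .
\]
Indeed, Lemmas~\ref{lem:texture} and \ref{lem:lam} hold for gradients in $\R^3$ with unchanged proofs. The mirror image of a symmetric body in $\R^3$ is a rotated copy of it, and the laminate of the two in equal proportions, normal to the mirror, is its Steiner symmetral. Suitable successive symmetrals converge to a ball, which gives the first inequality. The second is a translation bound. If three fields have orthogonal means of length $r$, then $r^3\le\av{|\det(s_1,s_2,s_3)|}$, and the octahedron with vertices $\pm s_j$ has volume $\frac43|\det(s_1,s_2,s_3)|\le|K|$.

We have not determined the sharp constant in three dimensions, the value of $r^*(K_M)$ in plane strain at finite $M$, or the part of the antiplane $G$-closure with circumradius above $\sqrt{M^2-4}$. Our optimal yield sets are limits of those of periodic textures, and we do not know whether a single texture of $K_M$ attains the optimal disc exactly.

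\section{Appendix}

We prove Lemma~\ref{lem:glue}. Its topological part is van Kampen's lemma \cite{LS} in dual form, which we include for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $\Sigma$ be $D_0$ with the interiors of $D_1,\dots,D_N$ removed. Let $\mathcal X$ be a wedge of oriented circles, one for each pair of opposite non-zero letters occurring in the $w_i$ and $u_i$. Its fundamental group is the subgroup of $\F$ generated by these letters.

\paragraph{Construction of the curves.}
Define $f:\partial\Sigma\to\mathcal X$ by sending the arcs between gates to the base point, and each gate at constant speed once around the circle of its letter, in the corresponding direction. Join the starting point of $\partial D_0$ to those of the $\partial D_i$ by simple paths $\alpha_i$ in $\Sigma$, disjoint except at their common origin. Choose them so that $\partial D_0$ is homotopic to the ordered product of the loops $\alpha_i\,\partial D_i\,\alpha_i^{-1}$. Map $\alpha_i$ to a loop representing $u_i$.

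Cutting $\Sigma$ along these paths leaves a disc. By hypothesis its boundary is mapped to a null-homotopic loop, so $f$ extends to $\Sigma$. After a small perturbation relative to $\partial\Sigma$, the map is smooth near the preimages of the midpoints of the circles, and transverse to these midpoints. The preimages form finitely many disjoint smooth curves. Each is closed or joins the midpoints of two gates, and each carries a co-orientation and a letter.

\paragraph{Construction of the potential.}
Along a loop in $\Sigma$, the signed sum of the letters of the curves crossed depends only on the homotopy class of the loop. It vanishes around each $\partial D_i$ because $w_i$ is closed, and hence along every loop. We can therefore label each component of the complement of the curves by an affine map from $\R^2$ to $E$, so that the label jumps by the letter across each curve. Normalise the labels to agree with $\phi_0$ between the gates of $\partial D_0$. Add an affine map to each $\phi_i$, $i\ge1$, so that it agrees with the labels between the gates of $\partial D_i$.

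Thicken the curves to disjoint closed bands, in such a way that the ends of the bands are exactly the gates. Define $\phi$ to be $\phi_0$ outside $D_0$, $\phi_i$ on $D_i$, and the label on $\Sigma$ outside the bands. In a band separating the labels $A$ and $A+\ell\lambda$, set $\phi=A+\psi\lambda$, with a scalar function $\psi$ chosen as follows. Near one side of the band $\psi=0$, and near the other $\psi=\ell$. Near a gate of $\partial D_i$, $\psi$ is determined by $\phi_i=A+\psi\lambda$. These prescriptions agree near the corners of the band, where $\phi_i$ equals the adjacent label. They define $\psi$ near the boundary of the band, and a cut-off function extends it to the whole band.

The resulting map is a potential with the required values on the $D_i$ and near $\partial D_0$. In $\Sigma$ we have $\D\phi=0$ outside the bands and $\D\phi=\lambda\otimes\D\psi$ inside them, so $\phi$ is collinear there.
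\end{proof}

\end{document}
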